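\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\Col}{\mathsf{C}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Rej}{\mathsf{Rej}}
\newcommand{\qa}{q_{\mathrm{acc}}}
\newcommand{\qr}{q_{\mathrm{rej}}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\qv}{\mathbf{q}}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

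\begin{document}

\title[Undecidability for Wieler solenoids]{Wieler solenoids: undecidability of conjugacy, Markov chains, and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wieler solenoids model the irreducible Smale spaces with totally disconnected stable sets, and many of their invariants can be computed. We prove that no algorithm classifies them. There is a mixing one-dimensional Wieler solenoid for which it is undecidable whether a given solenoid, from an explicit sequence, is conjugate to it. The same holds for eventual conjugacy and for flow equivalence, both of which are decidable for mixing Smale spaces of dimension zero. All the solenoids involved have the same zeta function and isomorphic stable Ruelle algebras. The construction also shows that block isomorphism of finite Markov chains with rational transition probabilities is undecidable.
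\end{abstract}

\maketitle

\section*{Introduction}

In \cite{WilOne, WilSFT, WilExp} Williams set out to classify hyperbolic basic sets up to topological conjugacy. He presented them as stationary inverse limits and translated conjugacy into a relation between the presentations. Wieler \cite{Wie} later found such a presentation for each irreducible Smale space whose stable sets are totally disconnected. We write $(Y,g)$ for the pre-solenoid and $(X,\varphi)$ for its inverse limit, the Wieler solenoid.

The $C^*$-algebras of a Smale space \cite{Put, PutSpi} supply conjugacy invariants. For Wieler solenoids, their $K$-theory was expressed in terms of the pre-solenoid in \cite{DGMW, DY} and by Deeley, Ery\"uzl\"u, Goffeng and Yashinski \cite{DEGY}. In dimension zero, that is, for shifts of finite type, invariants of this kind go a long way. Eventual conjugacy is the same as shift equivalence and is decidable, by work of Kim and Roush \cite{KR79, KR88}. Flow equivalence of mixing shifts is decided by the invariants of Franks \cite{Fra}. Conjugacy is finer than shift equivalence \cite{KR92, KR99}, and its decidability is a long-standing problem, see \cite{Boy}.

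One would like to know whether enough invariants can be added to obtain an effective classification of Wieler solenoids. We show that this is impossible, already in dimension one. The pre-solenoids we need are maps
\[
g(x,z)=(\sigma x,\,z^{m(x_0)})
\]
on the product of a one-sided shift of finite type with a circle. Such a map is given by a finite list of forbidden words and an integer $m(a)\geq 2$ for each letter $a$. Our results fall into three parts.\\

\emph{Undecidability of the classification of Smale spaces.} We construct a mixing one-dimensional Wieler solenoid $X$ and a computable sequence $(X_n)$ of such solenoids for which no algorithm decides whether $X_n$ is conjugate to $X$. This problem is equivalent to the halting problem. Eventual conjugacy and flow equivalence of $X_n$ and $X$ are undecidable as well, and for these two relations one is the least dimension in which this can happen. See Theorem \ref{main}.\\

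\emph{Undecidability of the classification of Markov chains.} A block isomorphism of Markov chains is a measure preserving topological conjugacy. The problem of classifying chains up to block isomorphism was taken up by Parry and Williams \cite{PW}, and invariants were developed in \cite{PT, PS, MT}. We show that it is undecidable for mixing chains with rational transition probabilities, even when one chain is fixed and both live on the same shift. We also show that shift equivalence and strong shift equivalence over $\Z_+[\Z^k]$ are undecidable for a suitable $k$. See Theorem \ref{markov} and Corollary \ref{sse}.\\

\emph{The $K$-theory of the examples.} The invariants computed in \cite{DGMW, DY, DEGY} do not distinguish our solenoids from one another. Their stable algebras have the same $K$-theory, with the same automorphism, and their stable Ruelle algebras are isomorphic. See Theorem \ref{ktheory}.\\

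Conjugacy is known to be undecidable for shifts of finite type over $\Z^2$, where a computation can be drawn inside a configuration, see \cite{Ber, JV}. There are also anti-classification theorems for general diffeomorphisms \cite{FG}. Neither applies to Smale spaces, and we know of no earlier undecidability theorem for the problems above.

In our examples the computation is carried out by the conjugacy. The shift has fixed points joined by heteroclinic orbits, and among these orbits is one for each step of a counter machine. A conjugacy displaces each such orbit by an integer, and an index count shows that these integers solve a linear system on the configuration graph of the machine. Several ingredients have a history. Counter machines are a standard source of unsolvable problems in algebra, see \cite{KS}. Orbits connecting distinguished subsystems give obstructions in the scaffolds of Marcus and Tuncel \cite{MT} and in the reducible example of Kim and Roush \cite{KR92}. Our conjugacies are related to the marker and conveyor belt automorphisms of \cite{BLR, Sal}.

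Section \ref{secprelim} collects background. Section \ref{secsol} reduces the classification of our solenoids to a question about shifts with coloured letters. Sections \ref{secgraph} and \ref{secflux} treat accepted and rejected inputs of the machine, respectively. The undecidability theorems are deduced in Section \ref{secundec}, and $K$-theory is discussed in Section \ref{seck}. Only that last section uses $C^*$-algebras. Throughout, $\N=\Z_+=\{0,1,2,\dots\}$.

\section{Preliminaries}
\label{secprelim}

\subsection{Smale spaces and shifts of finite type}

We refer to \cite{Rue, Put} for Smale spaces and to \cite{LM} for symbolic dynamics. The zero-dimensional Smale spaces are the shifts of finite type. The shift map is always denoted by $\sigma$.

\begin{definition}
Homeomorphisms $\varphi$ and $\varphi'$ of compact metric spaces are \emph{eventually conjugate} if $\varphi^N$ and $(\varphi')^N$ are topologically conjugate for all large $N$. They are \emph{flow equivalent} if there is a homeomorphism between their mapping tori that takes flow lines onto flow lines and preserves their orientation.
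\end{definition}

We need the elementary case of Liv\v{s}ic's theorem.

\begin{lemma}
\label{livsic}
Let $\Sigma$ be a mixing shift of finite type, $N\geq1$, and $f:\Sigma\to\Z^k$ locally constant. Suppose that $\sum_{j=0}^{\ell-1}f(\sigma^{jN}x)=0$ whenever $\sigma^{\ell N}x=x$. Then $f=b\circ\sigma^N-b$ for a locally constant $b:\Sigma\to\Z^k$.
\end{lemma}

\begin{proof}
Recode $(\Sigma,\sigma^N)$ as the edge shift of a strongly connected graph in such a way that $f$ depends only on the zeroth edge. The sum of $f$ around any closed path is zero. Let $b(x)$ be the sum of $f$ along any path from a fixed vertex to the initial vertex of $x_0$.
\end{proof}

\subsection{Solenoids from expanding maps}

Only the following case of Wieler's construction is used, see \cite{Wie}, \cite[Section 3]{DGMW} and \cite[Section 1.2]{DEGY}.

\begin{thm}
\label{wieler}
Let $g$ be an open continuous surjection of a compact metric space $Y$ that expands all sufficiently small distances by a uniform factor larger than one. Then $(Y,g)$ satisfies Wieler's axioms, and $\varprojlim(Y,g)$ is a Smale space with totally disconnected stable sets.
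\end{thm}

\subsection{Counter machines}
\label{subsecmachine}

A \emph{two-counter machine} has a finite set $Q$ of states, containing distinct states $q_0$, $\qa$ and $\qr$, and two counters with values in $\N$. The machine stops at $\qa$ and $\qr$. Every other state $q$ carries exactly one instruction, of one of the following forms, where $j\in\{1,2\}$:
\begin{enumerate}
\item[(I)] add one to counter $j$ and go to $q'$;
\item[(II)] if counter $j$ is positive, subtract one from it and go to $q'$; otherwise go to $q''$.
\end{enumerate}
On input $n$ the machine starts in state $q_0$ with counters $(n,0)$. Let $\Acc$ and $\Rej$ be the sets of inputs on which it reaches $\qa$ and $\qr$, respectively.

\begin{thm}
\label{minsky}
There is a two-counter machine with the following property. A set that contains $\Acc$ and is disjoint from $\Rej$ is not recursive. If such a set is recursively enumerable, it is many-one equivalent to the halting problem.
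\end{thm}

This is classical. Let $K_i$ be the set of $k$ such that the $k$th partial recursive function takes the value $i$ at $k$. The sets $K_0$ and $K_1$ are effectively inseparable, so a set separating them is not recursive, and is complete if it is recursively enumerable \cite[Chapters 7 and 11]{Rog}. By Minsky's theorem \cite[Chapter 14]{Min}, some two-counter machine accepts $2^k$ for $k\in K_0$ and rejects $2^k$ for $k\in K_1$.

Fix a two-counter machine; it is arbitrary except in Section \ref{secundec}. We add a third counter, the \emph{clock}, which increases by one at each step. A \emph{configuration} is a formal sum $q+k_1c_1+k_2c_2+k_3c_3$, where $q\in Q$ and $k_1,k_2,k_3\in\N$ are the values of the counters. The initial configuration for the input $n$ is
\[
\gamma_n=q_0+nc_1.
\]
We describe the machine by finitely many \emph{rules} $e=(U_e,I_e)$, where $U_e$ is a set of one or two configurations and $I_e\subseteq\{1,2,3\}$. An instruction of type (I) gives the rule
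\[
(\{q,\ q'+c_j+c_3\},\ \{1,2,3\}),
\]
and an instruction of type (II) gives the two rules
\[
(\{q+c_j,\ q'+c_3\},\ \{1,2,3\})\quad\text{and}\quad(\{q,\ q''+c_3\},\ \{1,2,3\}\setminus\{j\}).
\]
There is one more rule, the \emph{exit rule} $(\{\qa\},\{1,2,3\})$. Note that $3\in I_e$ for every $e$.

\begin{definition}
A \emph{move} is a pair $\varepsilon=(e,w)$, where $e$ is a rule and $w\in\sum_{j\in I_e}\N c_j$. Its \emph{ends} are the configurations $u+w$ with $u\in U_e$. We write $\gamma\in\varepsilon$ if $\gamma$ is an end of $\varepsilon$.
\end{definition}

The moves with two ends correspond bijectively to the steps $\gamma\to\gamma'$ of the machine. The moves with one end correspond bijectively to the configurations with state $\qa$. Each configuration is an end of finitely many moves.

\begin{lemma}
\label{noflow}
If $n\in\Rej$, there is no integer-valued function $f$ on the set of moves such that, for every configuration $\gamma$,
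\begin{equation}
\label{floweq}
\sum_{\varepsilon\ni\gamma}f(\varepsilon)=\begin{cases}1&\text{if }\gamma=\gamma_n,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma'$ be the last configuration in the computation from $\gamma_n$, and let $C$ be the set of configurations whose computation ends at $\gamma'$. A configuration has finitely many predecessors, each with a smaller clock, so $C$ is finite. No element of $C$ has state $\qa$. Since the machine is deterministic, a move with an end in $C$ has two ends, both in $C$, and their clocks differ by one. Multiply \eqref{floweq} by $(-1)^{k_3}$, where $k_3$ is the clock of $\gamma$, and sum over $\gamma\in C$. This gives $0=1$.
\end{proof}

\section{The Wieler solenoid associated to a coloured shift}
\label{secsol}

In this section we introduce the solenoids to be studied and express their classification in symbolic terms.

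\subsection{The construction}

Fix a non-empty finite set $\Col$ of \emph{colours}, and identify it with the standard basis of $\Z^\Col$.

\begin{definition}
A \emph{coloured shift} is an infinite mixing shift of finite type $\Sigma$ with a map $\kappa$ from its alphabet to $\Col$. The \emph{content} $\kappa(w)\in\N^\Col$ of a word $w$ is the sum of the colours of its letters. For $x\in\Sigma$ put $\kappa_\ell(x)=\kappa(x_0\cdots x_{\ell-1})$ and $\kappa(x)=\kappa_1(x)$.

A homeomorphism $h:\Sigma\to\Sigma'$ of coloured shifts that commutes with $\sigma^N$ \emph{preserves content} if $\kappa_{\ell N}(hx)=\kappa_{\ell N}(x)$ whenever $\sigma^{\ell N}x=x$.
\end{definition}

By Lemma \ref{livsic}, such an $h$ preserves content if and only if
\begin{equation}
\label{cobound}
\kappa_N\circ h-\kappa_N=b\circ\sigma^N-b
\end{equation}
for some locally constant $b:\Sigma\to\Z^\Col$.

Choose distinct primes $p_c$ for $c\in\Col$ and let $P$ be their product. Define a homomorphism $\nu:\Z^\Col\to\Z[1/P]^\times$ by $\nu(c)=Pp_c$. It is injective, because its matrix of prime exponents is the identity plus the all-ones matrix. For a coloured shift $\Sigma$, let $\Sigma^+$ be the corresponding one-sided shift and put
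\[
Y=\Sigma^+\times\T,\qquad g(x,z)=(\sigma x,\,z^{\nu(\kappa(x_0))}).
\]
We denote the inverse limit of $(Y,g)$ by $(X_\Sigma,\varphi)$. Let $\Sol$ be the Pontryagin dual of $\Z[1/P]$. It is a connected one-dimensional compact group, on which each $m\in\Z[1/P]^\times$ acts by the automorphism $(m\cdot\chi)(a)=\chi(ma)$.

\begin{prop}
\label{model}
The system $(X_\Sigma,\varphi)$ is a mixing one-dimensional Wieler solenoid. It can be identified with $\Sigma\times\Sol$ and the map
\[
\varphi(x,\chi)=(\sigma x,\ \nu(\kappa(x))\cdot\chi).
\]
\end{prop}

\begin{proof}
The map $g$ is an open surjection, and it at least doubles small distances in the maximum of the usual metrics. Hence Theorem \ref{wieler} applies. Every non-empty open set is mapped onto $Y$ by a power of $g$, so the solenoid is mixing.

A point of $X_\Sigma$ consists of $x\in\Sigma$ and points $z_0,z_{-1},\dots$ of $\T$ with $z_{k+1}=z_k^{\nu(\kappa(x_k))}$. Put $m_k=\nu(\kappa(x_{-k}\cdots x_{-1}))$. Since $P^k$ divides $m_k$, we have $\bigcup_km_k^{-1}\Z=\Z[1/P]$. So there is a unique $\chi\in\Sol$ with $\chi(m_k^{-1})=z_{-k}$ for all $k$. This gives the identification.
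\end{proof}

The sets $\{x\}\times\Sol$ are the connected components of $X_\Sigma$; we call them \emph{fibres}. If $\sigma^\ell x=x$ with $\ell\geq1$, then $\varphi^\ell$ acts on the fibre over $x$ by the integer $m=\nu(\kappa_\ell(x))$. Its fixed points there form the dual of $\Z[1/P]/(m-1)$. As $m-1$ is prime to $P$,
\begin{equation}
\label{count}
\#\{\text{fixed points of $\varphi^\ell$ in the fibre over $x$}\}=\nu(\kappa_\ell(x))-1.
\end{equation}

\subsection{Conjugacy and flow equivalence}

\begin{prop}
\label{reduce}
Let $\Sigma$ and $\Sigma'$ be coloured shifts and $N\geq1$. The $N$th powers of $X_\Sigma$ and $X_{\Sigma'}$ are conjugate if and only if there is a homeomorphism $\Sigma\to\Sigma'$ that commutes with $\sigma^N$ and preserves content.
\end{prop}

\begin{proof}
If $h$ and $b$ satisfy \eqref{cobound}, then $(x,\chi)\mapsto(hx,\nu(b(x))\cdot\chi)$ conjugates the $N$th powers. Conversely, a conjugacy of the $N$th powers maps fibres onto fibres, so it induces a homeomorphism $\Sigma\to\Sigma'$ commuting with $\sigma^N$. This homeomorphism preserves content by \eqref{count} and the injectivity of $\nu$.
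\end{proof}

\begin{prop}
\label{flow}
If $(X_\Sigma,\varphi)$ and $(X_{\Sigma'},\varphi')$ are flow equivalent, then they are conjugate.
\end{prop}

\begin{proof}
Write $[p,t]$ for points of a mapping torus, with $[p,t+1]=[\varphi p,t]$, and let $\Psi$ be a flow equivalence. The time coordinate of $\Psi[p,t]$ is a continuous map $X_\Sigma\times\R\to\R/\Z$. Its class $\eta$ in $\check H^1(X_\Sigma;\Z)=C(\Sigma,\Z[1/P])$ is $\varphi$-invariant, which means that $\eta(x)=\nu(\kappa(x))\eta(\sigma x)$. Since $\eta$ is bounded and $\nu(\kappa(x))\geq2$, we get $\eta=0$. Therefore the time coordinate has a continuous real-valued lift $\Theta$, and
\[
\Psi[p,t]=[H(p,t),\Theta(p,t)]
\]
for a continuous map $H$ into $X_{\Sigma'}$. The path $t\mapsto H(p,t)$ lies in one $\varphi'$-orbit, which is countable. It is thus constant, and we write $H(p)$ for its value. The function $\tau(p)=\Theta(p,1)-\Theta(\varphi p,0)$ is continuous and integer-valued, and
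\[
H(\varphi p)=(\varphi')^{\tau(p)}H(p).
\]
In the same way $\Psi^{-1}$ gives a map $H'$. Comparing time coordinates shows that $H'H(p)=\varphi^{k(p)}(p)$ for a continuous integer-valued function $k$, and similarly for $HH'$. Continuous integer-valued functions are constant on fibres. So $H$ and $H'$ are injective on fibres, and $H'H$ maps fibres onto fibres. It follows that $H$ maps the fibre over $x$ homeomorphically onto a fibre, say the one over $x'$.

Suppose that $\sigma^\ell x=x$ and put $\ell'=\sum_{j=0}^{\ell-1}\tau(\sigma^jx)$. For a fixed point $p$ of $\varphi^\ell$ over $x$ we have $\ell'=\Theta(p,\ell)-\Theta(p,0)$, which is positive since $\Psi$ preserves orientation. Now $H$ conjugates $\varphi^\ell$ on the fibre over $x$ to $(\varphi')^{\ell'}$ on the fibre over $x'$. By \eqref{count}, $\kappa_\ell(x)=\kappa_{\ell'}(x')$, and adding up the coordinates gives $\ell=\ell'$.

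By Lemma \ref{livsic}, $\tau=1+b\circ\sigma-b$ for a locally constant $b:\Sigma\to\Z$. Then $\tilde H=(\varphi')^{-b}H$ satisfies $\tilde H\varphi=\varphi'\tilde H$. Define $\tilde H'$ likewise. The map $\tilde H'\tilde H$ commutes with $\varphi$ and has the form $p\mapsto\varphi^{\tilde k(p)}(p)$ with $\tilde k$ continuous. So $\tilde k$ is constant along a dense orbit, hence constant. Thus $\tilde H'\tilde H$ is a power of $\varphi$, and similarly $\tilde H\tilde H'$ is a power of $\varphi'$. Hence $\tilde H$ is a conjugacy.
\end{proof}

\section{The coloured shifts associated to a counter machine}
\label{secgraph}

Here we define a coloured shift $\Sigma$ from the machine and a modification $\Sigma_n$ for each input $n$. We then turn an accepting computation into a conjugacy between them.

\subsection{The graph}

The set $\Col$ consists of the states in $Q$, the symbols $c_1,c_2,c_3,o,r,s$, and a symbol $d_{e,i}$ for each rule $e$ and each $i\in\{0,1\}$. In particular, configurations are elements of $\N^\Col$.

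\begin{definition}
\label{graph}
The graph $G$ has \emph{principal vertices} $*$, $A_0$, $A_1$, and $B_e$ for each rule $e$. Its edges are listed below, for all rules $e$ and $i\in\{0,1\}$. Each path in the list has its own new interior vertices.
\begin{enumerate}
\item A loop $\alpha_i$ at $A_i$ and a loop $\beta_e$ at $B_e$, of colour $o$.
\item An edge $\rho_i$ from $A_i$ to $*$, of colour $r$.
\item For each $u\in U_e$, a path $a_{e,u}$ from $*$ to $B_e$ with content $u$, called an \emph{entrance}.
\item A path of four edges of colour $s$ from $B_e$ to $A_i$, with a loop of colour $c_j$ at its $j$th interior vertex for each $j\in I_e$.
\item An edge from $B_e$ to $A_i$ of colour $d_{e,i}$, also denoted by $d_{e,i}$.
\end{enumerate}
Let $\Sigma$ be the edge shift of $G$.
\end{definition}

\begin{figure}[h]
\begin{tikzpicture}[>=stealth]
\node (S) at (0,0) {$*$};
\node (B) at (3,0) {$B_e$};
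\node (A0) at (7,0.9) {$A_0$};
\node (A1) at (7,-0.9) {$A_1$};
\draw[->] (S) to[bend left=12] node[above]{$a_{e,u}$} (B);
\draw[->] (S) to[bend right=12] node[below]{$a_{e,u'}$} (B);
\draw[->,dashed] (B) -- node[above,sloped]{walls} (A0);
\draw[->,dashed] (B) -- node[below,sloped]{walls} (A1);
\path (B) edge[loop above] node{$\beta_e$} (B);
\path (A0) edge[loop right] node{$\alpha_0$} (A0);
\path (A1) edge[loop right] node{$\alpha_1$} (A1);
\draw[->] (A0) to[bend right=42] node[above]{$\rho_0$} (S);
\draw[->] (A1) to[bend left=42] node[below]{$\rho_1$} (S);
\end{tikzpicture}
\caption{The part of $G$ belonging to a rule $e$ with $U_e=\{u,u'\}$}
\end{figure}

A \emph{wall} is a path from some $B_e$ to some $A_i$ that uses only edges from (4) and (5). The walls from $B_e$ to $A_i$ are the edge $d_{e,i}$ and, for each move $\varepsilon=(e,w)$, one wall $W_{\varepsilon,i}$ of content $w+4s$. Their contents are pairwise distinct. If $\gamma=u+w$ is an end of $\varepsilon=(e,w)$, we write $a(\gamma,\varepsilon)=a_{e,u}$. Then
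\begin{equation}
\label{contents}
\kappa\big(a(\gamma,\varepsilon)W_{\varepsilon,i}\big)=\gamma+4s,
\end{equation}
which depends on neither $\varepsilon$ nor $i$.

\begin{definition}
For $n\in\N$, let $\varepsilon_n$ be the first step of the machine from $\gamma_n$, and put $\omega_n=a(\gamma_n,\varepsilon_n)W_{\varepsilon_n,0}$. Add to $G$ a new path $T_n$ from $*$ to $A_1$ with content $\gamma_n+4s$. Let $\Sigma_n$ be the set of bi-infinite paths in the enlarged graph in which $\omega_n$ does not occur.
\end{definition}

So we remove one route from $*$ to $A_0$ and add a route from $*$ to $A_1$ with the same content. A description of $\Sigma_n$ can be computed from $n$.

\begin{lemma}
The shifts of finite type $\Sigma$ and $\Sigma_n$ are mixing.
\end{lemma}

\begin{proof}
The graph $G$ is strongly connected and has a loop, which settles the case of $\Sigma$. A word occurring in $\Sigma_n$ extends to a closed path at $*$ that avoids $\omega_n$. On the left, the extension is forced if the word starts inside an entrance or inside $T_n$, and otherwise we place a loop $\beta_e$ directly after any entrance that we add. On the right, we use a loop of colour $c_3$ in any wall that we complete, noting that $\omega_n$ has no letter of this colour. Closed paths at $*$ that avoid $\omega_n$ can be concatenated freely, and the paths $a_{e,u}\beta_e^kd_{e,0}\rho_0$ realize all large lengths.
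\end{proof}

\subsection{Conjugacies from computations}

\begin{thm}
\label{accept}
If $n\in\Acc$, there is a conjugacy $\Sigma\to\Sigma_n$ that preserves content.
\end{thm}

\begin{proof}
Let $\gamma^0=\gamma_n,\gamma^1,\dots,\gamma^m$ be the accepting computation. For $j<m$ let $\varepsilon^j$ be the step from $\gamma^j$ to $\gamma^{j+1}$, and let $\varepsilon^m$ be the exit move with end $\gamma^m$. These moves are distinct. We read indices that should lie in $\{0,1\}$ modulo $2$, and put
\[
F_j=W_{\varepsilon^j,\,j},\qquad R_j=W_{\varepsilon^j,\,j+1},\qquad a_j^-=a(\gamma^j,\varepsilon^j),\qquad a_j^+=a(\gamma^{j+1},\varepsilon^j),
\]
where $a_j^+$ is defined only for $j<m$. Let $\beta_j$ be the loop at the initial vertex of $F_j$ and $R_j$. Note that $\omega_n=a_0^-F_0$. Call the walls $F_j$ and $R_j$ \emph{marked}, and consider the following replacements:
\begin{equation}
\label{table}
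\begin{aligned}
F_j\,\alpha_j&\longmapsto\beta_j\,F_j&&(0\leq j\leq m),\\
F_j\,\rho_j&\longmapsto R_j\,\rho_{j+1}&&(0\leq j\leq m),\\
\beta_j\,R_j&\longmapsto R_j\,\alpha_{j+1}&&(0\leq j\leq m),\\
a_j^+R_j&\longmapsto a_{j+1}^-F_{j+1}&&(0\leq j<m),\\
a_j^-R_j&\longmapsto a_{j-1}^+F_{j-1}&&(0<j\leq m),\\
a_0^-R_0&\longmapsto T_n.
\end{aligned}
\end{equation}
In each line the two sides are paths between the same principal vertices. They have the same content, by \eqref{contents} in the last three lines, and hence the same length.

In a point of $\Sigma$, each $F_j$ is followed by $\alpha_j$ or $\rho_j$, and each $R_j$ is preceded by $\beta_j$, $a_j^+$ or $a_j^-$. So every occurrence of a marked wall lies in exactly one occurrence of a left hand side. These occurrences are disjoint, because two walls are separated by a visit to $*$ and no path in \eqref{table} has $*$ as an interior vertex. Replacing them all simultaneously defines a sliding block code $h$.

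A wall has no principal vertex in its interior. Hence every marked wall in $hx$, and every $T_n$, lies in one of the inserted right hand sides. In particular $F_0$ is never preceded by $a_0^-$, so $hx\in\Sigma_n$.

Conversely, in a point of $\Sigma_n$ each $R_j$ is followed by $\alpha_{j+1}$ or $\rho_{j+1}$. Each $F_j$ is preceded by $\beta_j$, by $a_j^+$ with $j<m$, or by $a_j^-$ with $j>0$. So every occurrence of a marked wall or of $T_n$ lies in exactly one occurrence of a right hand side, and these occurrences are again disjoint. Reading \eqref{table} backwards therefore gives the inverse of $h$.

Finally, a period of a periodic point can be chosen so that it cuts none of the replaced blocks. Hence $h$ preserves content.
\end{proof}

Once the colours are forgotten, the input no longer matters.

\begin{prop}
\label{samebase}
For every $n$ there is a conjugacy $\Sigma\to\Sigma_n$, computable from $n$, which need not preserve content.
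\end{prop}

\begin{proof}
Let $\varepsilon$ be the exit move with end $\qa+nc_1$. Let $a$ and $\beta$ be the entrance and the loop of the exit rule, and put $F=W_{\varepsilon,0}$ and $R=W_{\varepsilon,1}$. The paths $aF$, $aR$, $\omega_n$ and $T_n$ all have length $n+5$. The previous proof applies to the replacements
\[
F\alpha_0\mapsto\beta F,\qquad F\rho_0\mapsto R\rho_1,\qquad\beta R\mapsto R\alpha_1,\qquad aR\mapsto T_n,\qquad\omega_n\mapsto aF.\qedhere
\]
\end{proof}

\section{The flux of a conjugacy}
\label{secflux}

Throughout this section, $N\geq1$ and $h:\Sigma\to\Sigma_n$ is a homeomorphism that commutes with $\sigma^N$ and preserves content. Our aim is to extract from $h$ a solution of \eqref{floweq}.

\subsection{Heteroclinic points}

We call the fixed points $\alpha_i^\infty$ and $\beta_e^\infty$ the \emph{vacua}. In both shifts they are the only periodic points all of whose letters have colour $o$, so $h$ permutes them. For vacua $\pv$ and $\qv$, let $Z(\pv,\qv)\subseteq\Sigma$ and $Z_n(\pv,\qv)\subseteq\Sigma_n$ be the sets of points that agree with $\pv$ far to the left and with $\qv$ far to the right. The \emph{charge} $\ch(x)\in\N^{\Col\setminus\{o\}}$ of such a point is the sum of the colours of its letters, omitting those of colour $o$.

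\begin{lemma}
\label{rigid}
The map $h$ fixes every vacuum. It restricts to charge preserving bijections $Z(\pv,\qv)\to Z_n(\pv,\qv)$.
\end{lemma}

\begin{proof}
Being a conjugacy of $N$th powers, $h$ maps $Z(\pv,\qv)$ onto $Z_n(h\pv,h\qv)$. Take $b$ as in \eqref{cobound} and let $\bar b$ be $b$ with the coordinate $o$ deleted. Summing \eqref{cobound} over the $\sigma^N$-orbit of $x\in Z(\pv,\qv)$ gives
\begin{equation}
\label{gauge}
\ch(hx)=\ch(x)+\bar b(\qv)-\bar b(\pv).
\end{equation}
In particular, $h$ preserves charge when $\pv=\qv$.

Consider the points of $Z(\pv,\pv)$ with exactly one letter of colour $r$, and record which of the colours $d_{e,i}$ occur in them. For $\pv=\beta_e^\infty$ we get $d_{e,0}$ and $d_{e,1}$. For $\pv=\alpha_i^\infty$ we get $d_{e,i}$ for all $e$. The answer is the same in $\Sigma_n$, and it determines $\pv$. Hence $h\pv=\pv$.

The sets $Z(\pv,\qv)$ and $Z_n(\pv,\qv)$ have the same set $D$ of charges. Indeed, we pass from the first to the second by inserting a loop of colour $o$ after the entrance in each occurrence of $\omega_n$. We pass from the second to the first by replacing each $T_n$ with $a(\gamma_n,\varepsilon_n)W_{\varepsilon_n,1}$. By \eqref{gauge}, $D+\bar b(\qv)-\bar b(\pv)=D$. A non-empty subset of $\N^{\Col\setminus\{o\}}$ is not equal to any of its non-trivial translates, so $\bar b(\qv)=\bar b(\pv)$.
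\end{proof}

For an entrance $a$ to $B_e$, a wall $W$ from $B_e$ to $A_0$, and $k,l\in\Z$, define
\begin{align*}
y(a,k)&=\cdots\alpha_0\alpha_0\,\rho_0\,a\,\beta_e\beta_e\cdots,&&\text{with the first $\beta_e$ at position $k$},\\
y(W,l)&=\cdots\beta_e\beta_e\,W\,\alpha_0\alpha_0\cdots,&&\text{with $W$ starting at position $l$}.
\end{align*}
These points lie in both shifts. In either shift, the $y(a,k)$ are exactly the points from $\alpha_0^\infty$ to $\beta_e^\infty$ with one letter of colour $r$, and the $y(W,l)$ are exactly the points from $\beta_e^\infty$ to $\alpha_0^\infty$ with no such letter. For fixed $e$, the charge determines $a$ in the first case and $W$ in the second. By Lemma \ref{rigid} there are therefore bijections $\xi_a$ and $\xi_W$ of $\Z$, commuting with translation by $N$, such that
\begin{equation}
\label{kinks}
h\,y(a,k)=y(a,\xi_a(k))\qquad\text{and}\qquad h\,y(W,l)=y(W,\xi_W(l)).
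\end{equation}

\subsection{An index count}

For sets $E$ and $E'$ with finite symmetric difference, put
\[
[E:E']=|E\setminus E'|-|E'\setminus E|.
\]
This index satisfies $[E:E'']=[E:E']+[E':E'']$, and it is unchanged when an injective map is applied to both sets. A bijection $\xi$ of $\Z$ that commutes with translation by $N$ moves points a bounded distance. We define its \emph{flux} to be $\delta(\xi)=[\N:\xi(\N)]$.

\begin{lemma}
\label{index}
Let $V=\Z^2/\Z(N,N)$ and let $\Delta\subseteq V$ be the set of classes of pairs $(k,l)$ with $k\leq l$. If $\xi$ and $\zeta$ are bijections of $\Z$ commuting with translation by $N$, then
\[
[(\xi\times\zeta)\Delta:\Delta]=N\big(\delta(\xi)-\delta(\zeta)\big).
\]
\end{lemma}

\begin{proof}
For a right half-line $L\subseteq\Z$ we have
\[
[\zeta L:L]=[\zeta L:\zeta\N]+[\zeta\N:\N]+[\N:L]=-\delta(\zeta).
\]
Taking complements, $[\xi L:L]=\delta(\xi)$ for a left half-line $L$. Each class in $V$ has a unique representative with $0\leq k<N$, and for fixed $k$ the corresponding slice of $\Delta$ is a right half-line. Hence $[(1\times\zeta)\Delta:\Delta]=-N\delta(\zeta)$. Using representatives with $0\leq l<N$ gives $[(\xi\times1)\Delta:\Delta]=N\delta(\xi)$. The lemma follows from the additivity and invariance of the index.
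\end{proof}

Write $\delta(a)=\delta(\xi_a)$ and $\delta(W)=\delta(\xi_W)$. For $v\in\N^{\Col\setminus\{o,r\}}$, let $J(v)$ be the finite set of pairs $(a,W)$ of an entrance and a wall such that $aW$ is a path from $*$ to $A_0$ with content $v$.

\begin{prop}
\label{conservation}
For every $v\in\N^{\Col\setminus\{o,r\}}$,
\[
\sum_{(a,W)\in J(v)}\big(\delta(W)-\delta(a)\big)=\begin{cases}1&\text{if }v=\gamma_n+4s,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
The points of $Z(\alpha_0^\infty,\alpha_0^\infty)$ with charge $v+r$ are
\[
x(a,W;k,l)=\cdots\alpha_0\alpha_0\,\rho_0\,a\,\beta_e^{\,l-k}\,W\,\alpha_0\alpha_0\cdots,\qquad(a,W)\in J(v),\quad k\leq l,
\]
where $B_e$ is the terminal vertex of $a$ and $W$ starts at position $l$. These points are distinct, so their $\sigma^N$-orbits are parametrized by $E=J(v)\times\Delta$.

The list for $\Sigma_n$ is the same, except that the points with $aW=\omega_n$ and $k=l$ are missing. The path $T_n$ contributes nothing, since it ends at $A_1$ and returning to $A_0$ would require a second letter of colour $r$. So the orbits in $\Sigma_n$ are parametrized by a subset $E_n\subseteq E$, where $[E:E_n]$ equals $N$ if $v=\gamma_n+4s$ and is zero otherwise. By Lemma \ref{rigid}, $h$ induces a bijection $E\to E_n$.

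There is an $R$ such that $(hx)_j$ is determined by $j$ modulo $N$ and the word $x_{j-R}\cdots x_{j+R}$. The point $x(a,W;k,l)$ agrees with $y(a,k)$ at positions less than $l$, and with $y(W,l)$ at positions at least $k$. By \eqref{kinks}, its image agrees with $y(a,\xi_a(k))$ at positions less than $l-R$, and with $y(W,\xi_W(l))$ at positions at least $k+R$. Therefore
\[
h\,x(a,W;k,l)=x(a,W;\xi_a(k),\xi_W(l))
\]
whenever $l-k$ is sufficiently large.

Let $\Phi$ be the bijection of $J(v)\times V$ that acts by $\xi_a\times\xi_W$ on the copy of $V$ indexed by $(a,W)$. We have shown that $h=\Phi$ on $E\setminus E'$ for a finite set $E'\subseteq E$. Both $\Phi(E)$ and $E_n$ are then obtained by adding $|E'|$ points to $\Phi(E\setminus E')$, so $[\Phi(E):E_n]=0$. By Lemma \ref{index},
\[
0=[\Phi(E):E]+[E:E_n]=N\sum_{(a,W)\in J(v)}\big(\delta(a)-\delta(W)\big)+[E:E_n].\qedhere
\]
\end{proof}

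\begin{thm}
\label{reject}
If $n\in\Rej$, then for no $N\geq1$ is there a homeomorphism $\Sigma\to\Sigma_n$ that commutes with $\sigma^N$ and preserves content.
\end{thm}

\begin{proof}
Suppose that $h$ is such a homeomorphism. For $u\in U_e$, the set $J(u+d_{e,0})$ consists of the single pair $(a_{e,u},d_{e,0})$. Proposition \ref{conservation} gives $\delta(a_{e,u})=\delta(d_{e,0})$, so all entrances to $B_e$ have the same flux. For a move $\varepsilon=(e,w)$, put
\[
f(\varepsilon)=\delta(W_{\varepsilon,0})-\delta(d_{e,0}).
\]
For a configuration $\gamma$, the set $J(\gamma+4s)$ consists of the pairs $(a(\gamma,\varepsilon),W_{\varepsilon,0})$ with $\gamma\in\varepsilon$. So Proposition \ref{conservation} says that $f$ solves \eqref{floweq}. This contradicts Lemma \ref{noflow}.
\end{proof}

\section{Undecidability}
\label{secundec}

We now take the machine to be the one from Theorem \ref{minsky}. Write $X=X_\Sigma$ and $X_n=X_{\Sigma_n}$.

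\subsection{Wieler solenoids}

\begin{thm}
\label{main}
The systems $X$ and $X_n$ are mixing one-dimensional Wieler solenoids, and a pre-solenoid for $X_n$ can be computed from $n$. None of the following properties of $n$ is decidable:
\begin{enumerate}
\item $X_n$ is conjugate to $X$;
\item $X_n$ is eventually conjugate to $X$;
\item $X_n$ is flow equivalent to $X$.
\end{enumerate}
Moreover, (1) and (3) are many-one equivalent to the halting problem.
\end{thm}

\begin{proof}
The first sentence follows from the construction and Proposition \ref{model}. If $n\in\Acc$, all three properties hold by Theorem \ref{accept} and Proposition \ref{reduce}. If $n\in\Rej$, all three fail by Theorem \ref{reject} and Propositions \ref{reduce} and \ref{flow}. By Theorem \ref{minsky} they are undecidable.

Properties (1) and (3) are equivalent by Proposition \ref{flow}. By Proposition \ref{reduce}, they hold exactly when there are mutually inverse sliding block codes and a locally constant $b$ satisfying \eqref{cobound} with $N=1$. Such data can be enumerated, and each candidate can be checked in finite time. So (1) defines a recursively enumerable set, and the second part of Theorem \ref{minsky} applies.
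\end{proof}

\begin{remark}
It follows that there is no complete conjugacy invariant for these solenoids that can be both computed and compared by an algorithm. The theorem does not settle the conjugacy problem for shifts of finite type: by Proposition \ref{samebase}, the shifts underlying our examples are all conjugate. Nor does it cover Williams' expanding attractors, since our local unstable sets are not connected.
\end{remark}

\subsection{Markov chains}
\label{subsecmarkov}

We first present $\Sigma_n$ by a coloured graph $G_n$. Start with $G$ and $T_n$, add a vertex for each non-empty proper prefix of $\omega_n$, and regard $*$ as the empty prefix. For a proper prefix $\pi$, let $\bar\pi$ be its terminal vertex in $G$. For each edge $f$ of $G$ leaving $\bar\pi$, we prescribe an edge labelled $f$ out of $\pi$ as follows. It ends at $\pi f$ if this is a proper prefix, it is omitted if $\pi f=\omega_n$, and it ends at the terminal vertex of $f$ otherwise. At $*$ this amounts to redirecting the first edge of $\omega_n$. Finally, delete the original interior vertices of the entrance of $\omega_n$, which have become inaccessible.

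The resulting graph $G_n$ is strongly connected. Reading labels is a colour preserving conjugacy from its edge shift onto $\Sigma_n$, since the current vertex is determined by the last $n+5$ labels. We identify the two shifts.

By a \emph{rational Markov chain} we mean a strongly connected aperiodic finite graph with positive rational transition probabilities on its edges, together with the stationary Markov measure on its edge shift. Taking the edges as states, one can equally describe it by a primitive rational stochastic matrix.

\begin{thm}
\label{markov}
There is a rational Markov chain $(\Sigma,\mu)$ for which both of the following problems are undecidable.
\begin{enumerate}
\item Given a rational Markov chain, is it block isomorphic to $(\Sigma,\mu)$?
\item Given a finite-step Markov measure $\mu'$ on $\Sigma$ with rational transition probabilities, is there an automorphism of $\Sigma$ taking $\mu$ to $\mu'$?
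\end{enumerate}
\end{thm}

\begin{proof}
We choose a homomorphism $\lambda:\Z^\Col\to\Q_{>0}$, and call $\lambda(\kappa(w))$ the weight of a path $w$. Put $\lambda(c)=1/p_c$ for $c\neq o,r$. Let $S$ be the total weight of the paths in $G$ consisting of an entrance followed by a wall. It is a finite sum of products of geometric series, hence a positive rational number. Choose primes $p'<p$ that divide neither $P$ nor the numerator or denominator of $S$, and put
\[
\lambda(o)=1-p'/p,\qquad\lambda(r)=(p'/p)^2/S.
\]
Looking at the valuations at $p'$, at $p$, and at the $p_c$, in that order, shows that $\lambda$ is injective.

The first return paths from $*$ to $*$ in $G$ have total weight $S\lambda(r)/(1-\lambda(o))^2=1$. The same is true in $G_n$, where the paths $\omega_n\alpha_0^k\rho_0$ are exchanged for the paths $T_n\alpha_1^k\rho_1$. In either graph put $\psi(*)=1$, and for $v\neq*$ let $\psi(v)$ be the total weight of the paths from $v$ that end at their first visit to $*$. These are computable positive rational numbers, as the only simple cycles avoiding $*$ are loops of weight less than one, at distinct vertices. Giving an edge $f$ from $v$ to $v'$ the probability
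\[
\lambda(\kappa(f))\,\psi(v')/\psi(v)
\]
defines rational Markov chains $(\Sigma,\mu)$ and $(\Sigma_n,\mu_n)$. Each measure is the unique equilibrium state of the potential $\log\lambda\circ\kappa$, see \cite{Bow}.

If $n\in\Acc$, the conjugacy of Theorem \ref{accept} makes the two potentials cohomologous, by \eqref{cobound}. It is therefore a block isomorphism. Conversely, if $\sigma^\ell x=x$, then
\[
\lambda(\kappa_\ell(x))=\lim_{k\to\infty}\mu\big([x_{-k\ell}\cdots x_{k\ell}]\big)^{1/2k},
\]
and likewise for $\mu_n$. A block isomorphism preserves this limit, since it and its inverse are sliding block codes. As $\lambda$ is injective, a block isomorphism preserves content. By Theorem \ref{reject} there is none when $n\in\Rej$. Now Theorem \ref{minsky} gives (1).

For (2), pull $\mu_n$ back to $\Sigma$ by the conjugacy of Proposition \ref{samebase}. The result is the equilibrium state of a computable locally constant potential. So it is a Markov measure with a computable number of steps, and its values on cylinders are computable rational numbers. It is the image of $\mu$ under an automorphism exactly when $(\Sigma_n,\mu_n)$ is block isomorphic to $(\Sigma,\mu)$.
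\end{proof}

Recall that square matrices $M$ and $M'$ over a semiring are \emph{shift equivalent} if
\[
MR=RM',\qquad SM=M'S,\qquad RS=M^N,\qquad SR=(M')^N
\]
for some $N\geq1$ and matrices $R,S$ over the semiring. \emph{Strong shift equivalence} is the equivalence relation generated by $RS\sim SR$; it implies shift equivalence.

\begin{corollary}
\label{sse}
For $k=|\Col|$, shift equivalence and strong shift equivalence of matrices over $\Z_+[\Z^k]$ are undecidable.
\end{corollary}

\begin{proof}
Let $M$ and $M_n$ be the adjacency matrices of $G$ and $G_n$ over $\Z_+[\Z^\Col]$, with each edge weighted by its colour. By Parry's extension of Williams' theorem, two such matrices are strong shift equivalent exactly when there is a conjugacy of the edge shifts under which the weight functions are cohomologous; see \cite[Section 2.7]{BS}. So $M$ and $M_n$ are strong shift equivalent if $n\in\Acc$.

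If $M$ and $M_n$ are shift equivalent, then $M^N=RS$ and $M_n^N=SR$ are strong shift equivalent. This gives a content preserving conjugacy of the $N$th powers, which is impossible for $n\in\Rej$ by Theorem \ref{reject}. Apply Theorem \ref{minsky}.
\end{proof}

\section{The $K$-theory of the solenoids}
\label{seck}

The goal of this section is to show that the $K$-theoretic invariants of $X_n=X_{\Sigma_n}$ do not depend on $n$. The machine is again arbitrary.

\subsection{The dimension module}

Let $\Lambda=\Z[\Z^\Col]$, with monomials written $t^v$ for $v\in\Z^\Col$. For a coloured graph $H$, let $D(H)$ be the $\Lambda$-module generated by the vertices, with one relation
\[
v=\sum_{f:v\to v'}t^{\kappa(f)}v'
\]
at each vertex $v$. The sum runs over the edges leaving $v$.

\begin{lemma}
\label{module}
For every $n$, the graph $G_n$ of Subsection \ref{subsecmarkov} satisfies $D(G_n)\cong D(G)$.
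\end{lemma}

\begin{proof}
Restoring the deleted vertices of $G_n$, with their outgoing edges, does not change the module. For each non-empty proper prefix $\pi$ of $\omega_n$, replace the generator $\pi$ by $y_\pi=\bar\pi-\pi$, and put $y_{\omega_n}=A_0$. The difference of the relations at $\bar\pi$ and $\pi$ reads $y_\pi=t^{\kappa(f)}y_{\pi f}$, where $f$ is the next letter of $\omega_n$. Use these relations to eliminate the $y_\pi$, and eliminate the interior vertices of $T_n$. What remains is the presentation of $D(G)$ with the term $t^{\gamma_n+4s}(A_1-A_0)$ added to the right hand side of the relation at $*$.

The relations at $A_0$ and $A_1$ give $(1-t^o)(A_1-A_0)=0$. Let $B$ be the principal vertex of the exit rule. It occurs only in the relation at $*$, with coefficient $t^{\qa}$, and in its own relation, with coefficient $1-t^o$. So replacing the generator $B$ by
\[
B+t^{\gamma_n+4s-\qa}(A_1-A_0)
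\]
yields the presentation of $D(G)$.
\end{proof}

\begin{thm}
\label{ktheory}
For every $n$ the following hold.
\begin{enumerate}
\item The $K$-groups of the stable algebras of $X_n$ and $X$ are isomorphic, compatibly with the automorphisms induced by the dynamics.
\item The stable Ruelle algebras of $X_n$ and $X$ are isomorphic.
\item The solenoids $X_n$ and $X$ have the same zeta function.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ be $G$ or $G_n$, and let $(Y,g)$ be the pre-solenoid built from its edge shift. Since $g$ is a local homeomorphism, the $K$-theory of the stable algebra is $\varinjlim(K^*(Y),g!)$ with its shift automorphism, where $g!$ is the transfer map; see \cite{DY} and \cite[Sections 5 and 6]{DEGY}.

Both $K^0(Y)$ and $K^1(Y)$ are the group of continuous integer-valued functions on the one-sided edge shift. The transfer of $z\mapsto z^m$ is multiplication by $m$ on $K^0(\T)$ and the identity on $K^1(\T)$. So $g!$ sums a function over preimages under $\sigma$, with the weights $\nu\circ\kappa$ in degree zero and without weights in degree one. Under a high power of $g!$, any function comes to depend only on the initial vertex. Hence the two $K$-groups are the dimension groups of the integer matrices $M^{(0)}$ and $M^{(1)}$ obtained from $H$ by giving an edge $f$ the weight $\nu(\kappa(f))$ and $1$, respectively.

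Let $u$ denote the inverse of the shift automorphism. The entries of $M^{(0)}$ are divisible by $P$, so $P$ is invertible on its dimension group. It follows that
\[
K_0\cong D(H)\otimes_\Lambda\Z[1/P][u^{\pm1}],\qquad K_1\cong D(H)\otimes_\Lambda\Z[u^{\pm1}],
\]
where $t^c$ acts by $\nu(c)u$ in the first case and by $u$ in the second. Lemma \ref{module} now gives (1).

The kernel of $1-u$ on $K_i$ is isomorphic to $\ker(1-M^{(i)})$, which is free. So the Pimsner--Voiculescu sequence shows that the two stable Ruelle algebras have isomorphic $K$-groups. They are stable Kirchberg algebras satisfying the UCT \cite{PutSpi}, and (2) follows from the Kirchberg--Phillips theorem \cite{Phi}.

By \eqref{count}, the number of fixed points of $\varphi^\ell$ is $\operatorname{tr}\big((M^{(0)})^\ell\big)-\operatorname{tr}\big((M^{(1)})^\ell\big)$. These are the traces of $u^{-\ell}$ on $K_0\otimes\Q$ and $K_1\otimes\Q$, so (1) implies (3).
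\end{proof}

\subsection{Examples}

\begin{example}
Suppose that the only instruction is ``add one to counter $1$ and go to $\qr$''. Then every input is rejected. Each $X_n$ is homeomorphic to $X$, induces a conjugate shift on its space of components, and shares with $X$ all the invariants in Theorem \ref{ktheory}. Nevertheless, $X_n$ and $X$ are not flow equivalent, and their $N$th powers are not conjugate for any $N\geq1$. If $\qr$ is replaced by $\qa$ in the instruction, then \eqref{table} with $m=1$ shows that every $X_n$ is conjugate to $X$.
\end{example}

\begin{example}
For the machine of Theorem \ref{minsky}, suppose that $X_n$ is conjugate to $X$. Let $R(n)$ be the least $R$ for which some content preserving conjugacy $\Sigma\to\Sigma_n$ and its inverse are block codes of radius $R$. Then $R(n)$ is not bounded by any computable function of $n$. Otherwise we could list finitely many candidate codes, test each for preservation of content on the finite graph in the proof of Lemma \ref{livsic}, and so decide conjugacy.
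\end{example}

\end{document}
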